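\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ii}{\mathsf{inj}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\nv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\title{Tur\'an-goodness is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm can decide, given graphs $H$ and $F$, whether the Tur\'an graph has the most copies of $H$ among all large $F$-free graphs. For each fixed $r\ge2$, it is also undecidable whether the maximum density of a given graph $H$ in $K_{r+1}$-free graphs equals a given rational number. Moreover, this density need not be attained by the blow-ups of any finite graph.
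\end{abstract}

\section{Introduction}

The \emph{generalized Tur\'an number} $\ex(n,H,F)$ is the largest number of copies of a graph $H$ in an $n$-vertex graph with no subgraph isomorphic to $F$. When $H=K_2$ and $\chi(F)=r+1\ge3$, the problem is governed by the \emph{Tur\'an graph} $T_r(n)$, the balanced complete $r$-partite graph. It is extremal for $F=K_{r+1}$~\cite{T41} and asymptotically extremal for every such $F$~\cite{ES66,ES46}. There is also a simple test for exact extremality. An edge is \emph{colour-critical} if deleting it lowers the chromatic number.

\begin{theorem}[Simonovits~\cite{S68}]\label{thm:sim}
Let $\chi(F)=r+1\ge3$. Then $T_r(n)$ has $\ex(n,K_2,F)$ edges for all large $n$ if and only if $F$ has a colour-critical edge.
\end{theorem}

Much of the work on general $H$, from Gy\H{o}ri, Pach and Simonovits~\cite{GPS91} and Alon and Shikhelman~\cite{AS16} onwards, seeks analogues of these results; see the survey~\cite{GP26}. For $\chi(F)=r+1$, the graph $H$ is called \emph{$F$-Tur\'an-good} if $T_r(n)$ has $\ex(n,H,F)$ copies of $H$ for all large $n$. Gerbner and Palmer~\cite{GP22} asked which graphs have this property. Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek~\cite{MNNRW} proved that every $H$ is $K_{r+1}$-Tur\'an-good once $r\ge300\nv(H)^9$, where $\nv(H)$ is the number of vertices. This bound was improved in~\cite{WKZ,Y26}, and Zhao, Kang and Wang~\cite{ZKW} made it linear in $\nv(H)$.

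For small $r$ the behaviour is less regular. Tur\'an-goodness is not monotone in $r$~\cite{WKZ,Y26}. Lidick\'y and Murphy~\cite{LM21} conjectured that some complete $r$-partite graph is extremal whenever $\chi(H)\le r$, but blow-ups of other graphs can do better~\cite{GGST,GPS91,HM22}. One might still hope for a criterion that recognizes Tur\'an-good graphs. We prove that there is no computable one, even when $F$ passes the test of Theorem~\ref{thm:sim}.

\begin{theorem}\label{thm:good}
No algorithm decides, given graphs $H$ and $F$, whether $H$ is $F$-Tur\'an-good. This remains true if $\chi(H)=16$, $\chi(F)=17$ and $F$ has a colour-critical edge.
\end{theorem}

The source of the difficulty is already present when only a triangle is forbidden. Write $\ii(H,G)$ for the number of injective homomorphisms from $H$ to $G$, and let
\[
\pi_r(H)=\lim_{n\to\infty}\max\bigl\{\ii(H,G)/n^{\nv(H)}: G\text{ is $K_{r+1}$-free},\ \nv(G)=n\bigr\}.
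\]

\begin{theorem}\label{thm:density}
Fix $r\ge2$. No algorithm decides, given a connected graph $H$ and a rational number $q\ge\pi_r(H)$, whether $\pi_r(H)=q$.
\end{theorem}

\begin{theorem}\label{thm:blowup}
For every $r\ge2$ there is a connected graph $H$ such that $\pi_r(H)$ is not attained asymptotically by the (possibly unbalanced) blow-ups of any one finite $K_{r+1}$-free graph.
\end{theorem}

The closest earlier results are those of Hatami and Norin~\cite{HN11}, who proved that linear inequalities between homomorphism densities are undecidable, and of Li and Liu~\cite{LL26}, who proved undecidability for Tur\'an densities of hypergraphs. In the former the instance is a signed combination of graphs, and in the latter it is encoded in what is forbidden. In Theorem~\ref{thm:density} the constraint is fixed and a single graph is counted.

We note two limitations. In Theorem~\ref{thm:good} the graph $F$ is the disjoint union of a triangle and a critical graph, and in Theorems~\ref{thm:density} and~\ref{thm:blowup} we have $\chi(H)>r$. Thus we do not settle whether $K_{r+1}$-Tur\'an-goodness is decidable.

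\subsection{Preliminary Definitions}

A \emph{typed graph} is a finite graph in which each vertex has a \emph{type} from a finite set. Homomorphisms must preserve types, and an ordinary graph is a typed graph with one type. The \emph{type graph} joins two types if some edge has ends of these types. We write $+$ for disjoint union. The \emph{blow-up} $J[w]$ replaces each vertex $v$ of $J$ by $w_v$ non-adjacent twins.

An \emph{$r$-host} $W$ consists of a probability space $\Omega_c$ for each type $c$ and a symmetric measurable adjacency relation on their disjoint union, such that the $(r+1)$-tuples of pairwise adjacent points form a null set. All the measures are denoted by $\mu$, and null sets are ignored. Let $t(Q,W)$ be the probability that a random type-preserving map from $Q$ to $W$ is a homomorphism, and let $\pi_r(Q)$ be its supremum over all $r$-hosts. For ordinary graphs this agrees with the definition above, by sampling.

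Every non-negative linear combination of such densities attains its supremum. Indeed, the compactness theorem for graphons~\cite[Chapter 9]{L12}, applied with partitions that refine the types, gives an optimal graphon, which we may replace by its support.

A \emph{tile set} is a finite set together with lists of the ordered pairs that may not be horizontal neighbours and that may not be vertical neighbours. By compactness, it tiles the plane $\mathbb Z^2$ if and only if it tiles a quadrant.

\begin{theorem}[Berger~\cite{B66}]\label{thm:berger}
No algorithm decides whether a tile set tiles the plane.
\end{theorem}

Our three theorems are derived from the following typed statement. The particular form of $q$ is needed only for Theorem~\ref{thm:good}. Throughout, $K=16!$.

\begin{theorem}\label{thm:typed}
From a tile set one can compute a typed graph $Q$ with a $13$-colourable type graph, and an even integer $L>0$, such that $\pi_2(Q)\le q:=K^K2^{-L}$, with equality if and only if the tile set tiles the plane. Moreover, $t(Q,W)<q$ for every finite $2$-host $W$.
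\end{theorem}

\subsection{Proof Outline}

In Section~\ref{sec:forcing} we show that a host which is optimal for a large blow-up of a suitably rigid graph splits into parts indexed by that graph. This step is in the spirit of the work of Hatami, Hirst and Norin~\cite{HHN14} on inducibility. We apply it to a graph that leaves room for a smaller copy of the same problem, as in the iterated constructions of Pikhurko~\cite{P14}. The optimal hosts then have infinitely many levels.

In Section~\ref{sec:typed} we view a pair of levels as a cell of a quadrant. Edges between the two levels record a tile, and a forbidden pair of tiles creates a triangle. In Section~\ref{sec:untyped} we remove the types by attaching them to a rigid graph; a rigid graph plays a similar role in~\cite{HN11}.

Finally, in Section~\ref{sec:good} we arrange that a triangle-free graph ties asymptotically with $T_{16}(n)$ exactly when a tiling exists. Here we borrow from~\cite{GGST} the idea of using large classes of twins that every colouring separates but another host can merge. If there is a tie, the Tur\'an graph loses in the second-order term.

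\section{Forcing Lemmas}\label{sec:forcing}

Let $\psi:J\to R$ be a homomorphism of typed graphs that is surjective on vertices and on edges, where $R$ is $K_{r+1}$-free. Give the vertices of $J$ positive integer weights $w_v$. For $\rho\in V(R)$, let $x_\rho$ be the weight of $\psi^{-1}(\rho)$ divided by the total weight of its type, and put
\[
\Lambda=\prod_{v\in V(J)}x_{\psi(v)}^{w_v}.
\]
Two vertices $\rho,\sigma$ of $R$, possibly equal, form a \emph{blocked} pair if $\psi(N(u))\cap\psi(N(v))$ contains an $(r-1)$-clique of $R$ for all $u\in\psi^{-1}(\rho)$ and $v\in\psi^{-1}(\sigma)$. Let $R^+$ be the graph of the pairs that are not blocked. We call $(J,R,\psi,w)$ an \emph{$r$-frame} if the following hold.
\begin{itemize}
\item[(F1)] If $u,v$ have the same type and $\psi(u)\ne\psi(v)$, then $N(u)\cup N(v)$ contains an $r$-clique.
\item[(F2)] Suppose that non-empty sets $I(v)$, $v\in V(J)$, cover $V(R)$, and that every choice of $f(v)\in I(v)$ gives a homomorphism $f:J\to R^+$. Then $J$ has an automorphism $\alpha$ with $I(v)=\{\psi(\alpha v)\}$ and $x_{\psi(\alpha v)}=x_{\psi(v)}$ for all $v$.
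\end{itemize}
For $r=2$, a walk of length three from $u$ to $v$ suffices for (F1).

\begin{lemma}\label{l:force}
From an $r$-frame one can compute $M_0$ such that the following holds for $M\ge M_0$. Let $\Phi(W)=\sum_j\lambda_jt(J[w^j],W)$ be a finite sum with $\lambda_j>0$ and $|w^j_v-Mw_v|\le2$, in which the number of vertices of each type in $J[w^j]$ is independent of $j$. Then every $r$-host maximizing $\Phi$ has a partition into sets $\Omega_\rho$, $\rho\in V(R)$, of positive measure and of the corresponding types, with no edges between $\Omega_\rho$ and $\Omega_\sigma$ whenever $\rho,\sigma$ is blocked.
\end{lemma}

\begin{proof}
Assume $\sum\lambda_j=1$, and let $W$ be a maximizer. The host $R$ with masses $x_\rho$ shows that $\Phi(W)\ge\Lambda^{M+2}$. Fix a small $\eps>0$. All constants below, including $\eps$, can be computed from the frame.

For a homomorphism $\varphi:J\to W$, let $S_v(\varphi)$ be the set of points of the type of $v$ that are adjacent to all of $\varphi(N(v))$. Let $U_\rho(\varphi)$ be the union of the $S_v(\varphi)$ with $\psi(v)=\rho$. By (F1), the sets $U_\rho(\varphi)$ are disjoint for almost every $\varphi$. Call $\varphi$ \emph{good} if they are disjoint and
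\begin{itemize}
\item $\mu(S_v(\varphi))$ and $\mu(U_{\psi(v)}(\varphi))$ are within $\eps$ of $x_{\psi(v)}$ for every $v$;
\item the non-adjacent pairs in $S_u(\varphi)\times S_v(\varphi)$ have measure at most $\eps$ for every edge $uv$.
\end{itemize}

\begin{claim}\label{c:good}
If $M$ is large, then almost every point lies in the image of a good homomorphism.
\end{claim}
\begin{claimproof}
Given disjointness, the weighted AM--GM inequality yields $\prod_v\mu(S_v(\varphi))^{w_v}\le\Lambda$. If the first condition fails, this improves to $(1-\eta)\Lambda$ for a constant $0<\eta\le\eps$. To extend $\varphi$ to $J[w^j]$ we must map at least $(M-3)w_v$ further twins of each $v$ into $S_v(\varphi)$. If the second condition fails at $uv$, then a matching between $M-3$ twins of $u$ and of $v$ costs an additional factor $(1-\eps)^{M-3}$. So if either condition fails, a random extension of $\varphi$ is a homomorphism with probability at most $((1-\eta)\Lambda)^{M-3}$. Choose $M_0$ so that this is less than $\Lambda^{M+2}$.

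Reweighting $\Omega_c$ cannot increase $\Phi$. The resulting first-order condition says that, for almost every $y\in\Omega_c$, the number $\Phi(W)$ is a weighted average of the densities of the graphs $J[w^j]$ conditioned on one vertex of type $c$ being mapped to $y$. One of these conditional densities is therefore at least $\Lambda^{M+2}$. The claim follows by first exposing a copy of $J$ through that vertex.
\end{claimproof}

Fix one good homomorphism and denote its sets by $U_\rho$. They cover $W$ up to measure $O(\eps)$, and along each edge of $R$ they are completely joined up to measure $O(\eps)$. If $\rho,\sigma$ is blocked, then some $(r-1)$-clique of $R$ is joined to both. Since $W$ is an $r$-host, the adjacent pairs in $U_\rho\times U_\sigma$ then have measure $O(\eps)$.

For any good $\varphi$, let $I(v)=\{\rho:\mu(S_v(\varphi)\cap U_\rho)\ge\eps^{1/3}\}$. These sets are non-empty and cover $V(R)$. If $uv\in E(J)$, $\rho\in I(u)$ and $\sigma\in I(v)$, then the adjacent pairs in $U_\rho\times U_\sigma$ have measure at least $\eps^{2/3}-\eps$, so $\rho\sigma\in E(R^+)$. By (F2) there is an automorphism $\alpha$ such that each $S_v(\varphi)$ differs from $U_{\psi(\alpha v)}$ by measure $O(\eps^{1/3})$.

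Say that a point $y$ of the type of $\rho$ \emph{fits} $\rho$ if, for some $v\in\psi^{-1}(\rho)$, it is adjacent to at least two thirds of $U_{\psi(u)}$ for every $u\in N(v)$. We have just shown that $\varphi(v)$ fits $\psi(\alpha v)$, so by Claim~\ref{c:good} almost every point fits some vertex. Also, most of $U_\rho$ fits $\rho$. We can thus partition $W$ into sets $\Omega_\rho$ of positive measure whose points fit $\rho$. If $y,y'$ fit a blocked pair, then their common neighbourhood contains a third of each of $r-1$ almost completely joined sets, and hence a positive measure of $(r-1)$-cliques. So almost no such pair is adjacent.
\end{proof}

We now force an infinite structure. Let the types be the elements of $\mathbb Z_N$, where $N>120$. Define a host $W_0$ with a point $(c,i)$ of type $c$ and mass $2^{-i-1}$ for every \emph{level} $i\ge0$. For $d\in\{0,1\}$ and $g=10^d$, join $(c,i)$ to
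\[
(c+g,j)\ \text{ if } j=i+d,\qquad (c+3g,j)\ \text{ if } j<i-d,\qquad (c+4g,j)\ \text{ if } j\ge i .
\]
The types of a triangle would have to differ by $g$, $3g$ and $4g$, for the same $g$. A step of $g$ and a step of $3g$, in either order, together lower the level, whereas a step of $4g$ does not. So $W_0$ is a $2$-host.

Let $P$ be the typed graph on $\mathbb Z_N\times\{0,1,2\}$ in which $(c,2)$ represents all points of type $c$ and level at least $2$, and two vertices are adjacent if the sets they represent are completely joined in $W_0$. Take $J=R=P$, let $\psi$ be the identity, and give $(c,0),(c,1),(c,2)$ the weights $2,1,1$. Here $r=2$, so a pair is blocked exactly when it has a common neighbour.

\begin{lemma}\label{l:homP}
Every homomorphism $P\to P^+$ other than the identity avoids all vertices $(c,0)$, and maps $(c,1)$ and $(c,2)$ to $(c,2)$ for every $c$. Moreover, $P$ is a $2$-frame.
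\end{lemma}
\begin{proof}
Write the homomorphism as $(c,i)\mapsto(c,f_c(i))$. The vertex $(c,0)$ is adjacent to $(c+1,0)$ and to every vertex of type $c+4$. As $(c+1,1)$ and $(c+1,2)$ are adjacent to $(c+4,0)$, we get $f_{c+1}(1),f_{c+1}(2)\ne0$. Next, $(c+4,0)$ is adjacent to $(c,0)$, $(c+1,1)$ and $(c+1,2)$. So the edge from $(c,0)$ to $(c+1,0)$ shows that $f_c(0)=0$ implies $f_{c+1}(0)=0$. This leaves two cases.

Suppose that $f_c(0)=0$ for all $c$. The path
\[
(c+10,1),\ (c,0),\ (c+40,0),\ (c+10,2)
\]
has both middle vertices fixed, and its pairs at distance two are blocked. Hence $f_{c+10}(1)\ne2$ and $f_{c+10}(2)\ne1$, and we have the identity.

Otherwise the value $0$ never occurs. Since $(c,1)$ is adjacent to $(c+1,1)$, $(c+4,1)$ and $(c+4,2)$, no neighbour of $(c+4,0)$ is mapped to $(c+1,1)$. Hence $f_{c+1}(1)=f_{c+1}(2)=2$.

The displayed path and the paths $(c+1,0),(c,0),(c+4,0),(c+1,j)$, for $j=1,2$, give (F1). In (F2), some choice uses a vertex $(c,0)$ and so is the identity. No other homomorphism differs from the identity in just one vertex, so $I(v)=\{v\}$ for all $v$.
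\end{proof}

Let $M\ge M_0$. Let $P_1$ and $P_2$ be the blow-ups of $P$ with multiplicities $(2M,M,M)$ and $(2M+2,M-1,M-1)$, respectively, in each type. The purpose of $P_2$ is to make the optimum rational. Put
\[
k=2MN,\qquad D=4^k-1,\qquad q_1=2^{-k}/D,\qquad q_2=4^Nq_1 .
\]
A map from $P_1$ or $P_2$ to $W_0$ has \emph{level $i$} if it sends the twins of $(c,0)$ to level $i$, those of $(c,1)$ to level $i+1$, and those of $(c,2)$ to higher levels. Such maps are homomorphisms. Their measure is $8^{-k}4^{-ki}$ for $P_1$, and $4^N$ times this for $P_2$. Summing over $i$ gives $t(P_j,W_0)\ge q_j$.

\begin{lemma}\label{l:levels}
Every $2$-host $W$ satisfies
\[
\Phi(W):=\frac{D-M}{D}\cdot\frac{t(P_1,W)}{q_1}+\frac MD\cdot\frac{t(P_2,W)}{q_2}\le1 .
\]
If equality holds, then each $\Omega_c$ splits into levels $X_{c,0},X_{c,1},\dots$ with $\mu(X_{c,i})=2^{-i-1}$ such that, for every $i$, almost every map $P_1\to W$ of level $i$ is a homomorphism.
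\end{lemma}
\begin{proof}
Let $W$ maximize $\Phi$, so that $\Phi(W)\ge\Phi(W_0)\ge1$. Take the partition $(\Omega_{c,i})$ from Lemma~\ref{l:force}. Put
\[
u_c=\frac{\mu(\Omega_{c,0})}{1-\mu(\Omega_{c,0})},\qquad u=\prod_cu_c^{1/N},\qquad \beta=\prod_c(1+u_c)^{-4M}<1 .
\]
Let $W'$ be obtained by deleting the sets $\Omega_{c,0}$ and renormalizing. Apply Lemma~\ref{l:homP} to every choice of one twin from each class. It shows that almost every homomorphism $P_j\to W$ either lies in $W'$ or sends each class of twins to its own part. Homomorphisms of the first kind contribute $\beta\Phi(W')\le\beta\Phi(W)$ to $\Phi(W)$.

Since $\mu(\Omega_{c,1})\mu(\Omega_{c,2})\le\frac14(1+u_c)^{-2}$, those of the second kind contribute at most
\begin{align*}
\beta\bigl((D-M)u^k+Mu^{k+2N}\bigr)
&\le\beta\bigl((4^k-2)u^k+u^{2k}\bigr)\\
&\le\beta\bigl((1+u)^{2k}-1\bigr)\le1-\beta .
\end{align*}
The first step is Bernoulli's inequality $1+M(u^{2N}-1)\le u^k$. The second is AM--GM applied to $\sum_{0<j<2k}\binom{2k}{j}u^j$, and the third is $(1+u)^N\le\prod_c(1+u_c)$. Thus $\Phi(W)\le1-\beta+\beta\Phi(W)$, and so $\Phi(W)=1$.

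Equality now holds throughout. Hence the three parts of each type have measures $\frac12,\frac14,\frac14$, they are completely joined along the edges of $P$, and $W'$ is again a maximizer. The same therefore applies to $W'$ and its partition $(\Omega'_{c,i})$.

For each $v\in V(P)$, choose any part $\Omega_{f(v)}$ that meets $\Omega'_v$ in positive measure. Then $f$ is a homomorphism $P\to P^+$ other than the identity. Lemma~\ref{l:homP} gives $\Omega'_{c,1}\cup\Omega'_{c,2}\subseteq\Omega_{c,2}$. Both sides have measure $\frac14$ in $W$, so $\Omega'_{c,0}=\Omega_{c,1}$. Iterating, we may take $X_{c,0}=\Omega_{c,0}$, $X_{c,1}=\Omega'_{c,0}$, and so on.
\end{proof}

\section{Proof of Theorem~\ref{thm:typed}}\label{sec:typed}

We first describe a gadget that adjusts the value of an optimum. The typed graph $B(n_1,\dots,n_l)$ has $n=\sum n_i$ vertices of one \emph{main type}, split into groups of sizes $n_i$. For each ordered pair $i\ne j$ it has a further vertex $e_{ij}$, with a type of its own, adjacent to $e_{ji}$ and to the $i$th group. Once the $e_{ij}$ are embedded in a $2$-host, the sets available to different groups are disjoint. So AM--GM gives
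\begin{equation}\label{e:B}
\pi_2(B(n_1,\dots,n_l))=\prod_i(n_i/n)^{n_i},
\end{equation}
and this is attained by the gadget itself with uniform measures.

\begin{proof}[Proof of Theorem~\ref{thm:typed}]
Add two tiles to the given set. The \emph{floor} may have no tile below it, the \emph{wall} may have no tile to its left, and they are otherwise unrestricted. Call the enlarged set $\Theta$, and let $m=|\Theta|$. If $\Theta$ tiles $\mathbb Z_{\ge0}^2$, then only original tiles occur off the axes, so these tile the plane. Conversely, suppose that the original set tiles the plane. Put floors on the positive horizontal axis, walls on the positive vertical axis, and original tiles off the axes. This tiling of $\mathbb Z_{\ge0}^2$ is valid \emph{whichever tile is put at the origin}.

A \emph{conflict} is a triple $\kappa=(\theta,\bar\theta,z)$ such that $\theta$ may not occupy a cell while $\bar\theta$ occupies its translate by $z$. The rules give the conflicts with $z=(1,0)$ and $z=(0,1)$. We also include $(\theta,\bar\theta,(0,0))$ for all $\theta\ne\bar\theta$.

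Let $N$ be a large multiple of $100$. Choose distinct multiples of $100$ in $\mathbb Z_N$ as \emph{special types}: two types $a_1,a_2$, and two types $p_\kappa,\bar p_\kappa$ for each conflict. In the type graph of $P$, distinct special types are non-adjacent and have no common neighbour. Take $M\ge\max(M_0,m)$.

In $P_1+P_1$, let $[c,e]_1$ and $[c,e]_2$ be fixed twins of $(c,e)$ in the first and second copy. For each tile we form a graph by adding edges to $P_1+P_1$. Each conflict $\kappa=(\theta,\bar\theta,z)$ adds a path to $P_\theta$ and an edge to $P_{\bar\theta}$, as follows.
\[
\begin{array}{c|c|c}
z&\text{path added to }P_\theta&\text{edge added to }P_{\bar\theta}\\ \hline
(e,0),\ e\in\{0,1\}&[a_2,0]_2,\ [p_\kappa,0]_1,\ [\bar p_\kappa,e]_1&[a_2,0]_2\,[\bar p_\kappa,0]_1\\
(0,1)&[a_1,0]_1,\ [p_\kappa,0]_2,\ [\bar p_\kappa,1]_2&[a_1,0]_1\,[\bar p_\kappa,0]_2
\end{array}
\]
The conflicts with $z=(0,0)$ put a triangle in the union of any two of these graphs. So every $2$-host satisfies
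\begin{equation}\label{e:exclusive}
\sum_{\theta\in\Theta}t(P_\theta,W)\le t(P_1,W)^2 .
\end{equation}
Let $Q_0$ be the disjoint union of all the $P_\theta$, of $D-M-2m$ copies of $P_1$ and of $M$ copies of $P_2$. By \eqref{e:exclusive}, AM--GM and Lemma~\ref{l:levels},
\begin{equation}\label{e:Q0}
t(Q_0,W)\le m^{-m}t(P_1,W)^{D-M}t(P_2,W)^M\le q_0\Phi(W)^D\le q_0,
\end{equation}
where $q_0=m^{-m}q_1^{D-M}q_2^M=m^{-m}D^{-D}2^{-k(D-1)}$.

\begin{claim}
If $t(Q_0,W)=q_0$, then $W$ is infinite and $\Theta$ tiles $\mathbb Z_{\ge0}^2$.
\end{claim}
\begin{claimproof}
We have $\Phi(W)=1$, so $W$ has the levels $X_{c,i}$ of Lemma~\ref{l:levels} and is infinite. Equality also holds in \eqref{e:exclusive}. Hence almost every map of $P_1+P_1$ whose two halves have levels $i$ and $j$ is a homomorphism of some $P_\theta$.

Choose independent random points $y_{c,i}\in X_{c,i}$. The added edges use disjoint sets of types in the two copies. So almost surely every cell $(i,j)$ has a tile $\theta(i,j)$ whose added edges are preserved by
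\[
[c,e]_1\mapsto y_{c,i+e},\qquad [c,e]_2\mapsto y_{c,j+e}.
\]
Almost surely the chosen points also span no triangle. If $\kappa=(\theta(i,j),\theta(i+1,j),(1,0))$ were a conflict, then $y_{a_2,j}$, $y_{p_\kappa,i}$ and $y_{\bar p_\kappa,i+1}$ would form one. Vertical conflicts are excluded in the same way.
\end{claimproof}

\begin{claim}
If the original set tiles the plane, then $\pi_2(Q_0)=q_0$.
\end{claim}
\begin{claimproof}
Take a tiling of $\mathbb Z_{\ge0}^2$ that allows any tile at the origin. The maps $P_1+P_1\to W_0$ with levels $(i,j)$ have measure $\omega_{ij}q_1^2$, where $\sum\omega_{ij}=1$ and $\omega_{00}=(1-4^{-k})^2>1-1/m$. For each cell $(i,j)\ne(0,0)$, with tile $\theta$ say, add to $W_0$ the images of the added edges of $P_\theta$ under these maps.

Now split the point $(a_2,0)$ into $m$ twins, one for each tile. For the cell $(0,0)$, add the corresponding edges for every tile $\theta$, but attach those at $(a_2,0)$ only to the twin belonging to $\theta$. Since $\omega_{00}>1-1/m$, we can divide the mass of $(a_2,0)$ so that each tile receives a total share of exactly $1/m$. The resulting host $W$ has $t(P_\theta,W)\ge q_1^2/m$ and $t(P_j,W)\ge q_j$, so $t(Q_0,W)\ge q_0$.

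It remains to check that $W$ has no triangle. A triangle must use a new edge. By the choice of special types it then uses only new edges, all arising from one conflict $\kappa=(\theta,\bar\theta,z)$. If $z=(e,0)$, its vertices are $(a_2,j)$, $(p_\kappa,i)$ and $(\bar p_\kappa,i+e)$ for some $i,j$. The two edges at $(a_2,j)$ were added for $\theta$ at $(i,j)$ and for $\bar\theta$ at $(i+e,j)$. The tiling rules this out unless both cells are the origin, and in that case the edges end in different twins. The case $z=(0,1)$ is symmetric to $z=(1,0)$.
\end{claimproof}

Finally, choose $l$ with $2^l>m+D+K$. Let $Q=Q_0+B(m,D,K,1,\dots,1)$, where the arguments sum to $2^l$ and the gadget uses new types. Optima on disjoint sets of types multiply. So \eqref{e:B}, \eqref{e:Q0} and the two claims give the assertions on densities, with $L=k(D-1)+l2^l$.

In the type graph, the non-special elements of $\mathbb Z_N$ have degree $12$. Deleting them leaves a $2$-degenerate graph, since each component is a set of triangles sharing one vertex. Hence the type graph is $13$-colourable.
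\end{proof}

\section{Proofs of Theorems~\ref{thm:density} and~\ref{thm:blowup}}\label{sec:untyped}

Let $\Sigma$ be a $13$-colourable graph on a set $Z$ of types. We construct an ordinary frame which contains $Z$ and leaves room for new edges only along $\Sigma$. For use in Section~\ref{sec:good}, we also make it uniquely $16$-colourable. In the product $\Gamma\times K_{16}$, the vertices $(g,i)$ and $(g',i')$ are adjacent if $gg'\in E(\Gamma)$ and $i\ne i'$.

\begin{theorem}[Greenwell and Lov\'asz~\cite{GL74}]\label{thm:GL}
If $\Gamma$ is connected and $\chi(\Gamma)>16$, then, up to permuting colours, the only proper $16$-colouring of $\Gamma\times K_{16}$ is $(g,i)\mapsto i$.
\end{theorem}

Fix a connected triangle-free graph of chromatic number $17$. Take a large number $\nu$ of disjoint copies of it, and join consecutive copies by single edges to obtain $\Gamma$. Let $\Pi=\Gamma\times K_{16}$, and give $(g,i)$ the colour $i$. This graph is triangle-free, has bounded degree, and contains $\nu$ disjoint $16$-chromatic subgraphs.

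Add an uncoloured vertex $\ell$ adjacent to $(g_0,1),\dots,(g_0,16)$, for some $g_0\in V(\Gamma)$. Call $\ell$ and the vertices of $\Pi$ \emph{points}. Identify $Z$ with a set of points of $\Pi$ at pairwise distance at least three, whose colours properly colour $\Sigma$. Two points are \emph{linked} if they are adjacent in the graph built so far or in $\Sigma$.

A \emph{block} is a set of $20$ pairwise unlinked points among which exactly one colour is missing. The missing colour is the colour of the block. The blocks of colours $1,\dots,8$ form one \emph{side}, and the remaining blocks form the other. Keep each block independently with probability $1/2$; from now on we refer only to kept blocks. Form $R$ by adding the blocks as new vertices, joining each block to its elements and to all blocks on the other side that are disjoint from it. Then $R$ is triangle-free.

With probability tending to $1$ as $\nu\to\infty$, the following hold.
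\begin{itemize}
\item[(B1)] For every colour $i$, every set $X$ of at most two unlinked points not of colour $i$, and every set $Y$ of at most $|Z|+40$ other points, some block of colour $i$ contains $X$ and avoids $Y$.
\item[(B2)] No two points lie in the same number of blocks.
\item[(B3)] Every block has degree $\Omega(\nu^{20})$ in $R$, and every point has degree $O(\nu^{19})$.
\end{itemize}
Indeed, (B1) has polynomially many instances, each with $\Omega(\nu^{18})$ candidates. Two given points violate (B2) with probability $O(\nu^{-19/2})$, and (B3) follows from the Chernoff bound. Fix such an outcome, with $\nu$ large.

Obtain $J$ from $R$ by replacing $\ell$ with points $\ell_1,\dots,\ell_{16}$, where $\ell_i$ has colour $i$ and is adjacent to those neighbours of $\ell$ that do not have colour $i$. Let $\psi:J\to R$ merge them again. Then $J$ is connected and properly coloured, and
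\begin{equation}\label{e:sees}
\text{every vertex of $J$ has neighbours in $\Pi$ of all $15$ other colours.}
\end{equation}

\begin{lemma}\label{l:rigid}
With $r=2$, the following hold.
\begin{itemize}
\item[(a)] Any two vertices of $J$ with distinct images under $\psi$ are joined by a walk of length three.
\item[(b)] $R^+\subseteq R\cup\Sigma$, and every triangle of $R\cup\Sigma$ is a triangle of $\Sigma$.
\item[(c)] The only homomorphism $J\to R\cup\Sigma$ is $\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
Call two vertices $p,b$ of $J$ an \emph{open pair} if $b$ is a block and $p$ is either a block on the same side or a point with $\psi(p)\notin b$. By (B1), an open pair has a common neighbour on the side opposite to $b$. More precisely, apart from a set of $O(1)$ exceptional points of $\Pi$ depending on the pair, this neighbour can be chosen to contain any given point of $\Pi$ and to avoid any $|Z|$ others.

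(a) Let the vertices be $x,y$, where $y$ is a block if either of them is. We find a neighbour $p$ of $x$ that forms an open pair with $y$. If both are points, take a block adjacent to $x$ that avoids $\psi(y)$. If they are blocks on the same side, take a point adjacent to $x$ with $\psi(p)\in x\setminus y$. In the remaining cases take any neighbour of $x$ on the side of $y$.

(b) Take two vertices of $J$ whose images are not adjacent in $R\cup\Sigma$. If they are points, they have a common neighbour by (B1). If they are blocks on opposite sides, they share a point. Otherwise they form an open pair. This proves the inclusion. For the second assertion, note that $R$ is triangle-free, $Z$ is independent in $R$, and the ends of an edge of $\Sigma$ have no common neighbour in $R$.

(c) Let $f$ be a homomorphism, and suppose that $f(x)=f(y)$ although $\psi(x)\ne\psi(y)$. Take $p$ as in (a). Every common neighbour of $p$ and $y$ is mapped into a triangle, and hence into $Z$.

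Suppose that there are non-exceptional points $v_0,\dots,v_{|Z|}$ of $\Pi$, none of them mapped into $Z$. Choose common neighbours $b_0,\dots,b_{|Z|}$ of $p$ and $y$ such that $v_i\in b_j$ exactly when $i=j$. Then $f(b_i)=f(b_j)$ for some $i\ne j$. Since $v_i,b_j$ is an open pair, $v_i$ lies on a walk of length three from $b_i$ to $b_j$. So $f(v_i)\in Z$, a contradiction. Thus all but $O(1)$ vertices of $\Pi$ are mapped into $Z$. But then a $16$-chromatic graph maps to $\Sigma$, which is impossible.

So $f$ separates vertices with distinct images under $\psi$. This leaves only one possible image for all the $\ell_i$. Hence $f=f'\circ\psi$ for a bijective homomorphism $f':R\to R\cup\Sigma$. By (B3), $f'$ permutes the blocks, and therefore also the points. Each point $f'(v)$ lies in at least as many blocks as $v$, so (B2) shows that $f'$ fixes all points. It then fixes all blocks.
\end{proof}

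The conclusions of Lemma~\ref{l:rigid} can be checked in finite time, so suitable graphs $J$ and $R$ can be computed from $\Sigma$ by exhaustive search.

For $r\ge2$, form $J_r$ and $R_r$ by adding $r-2$ \emph{apexes}, each adjacent to all other vertices, and extend $\psi$ to them. Let $w$ be any positive integer weights on $J_r$ that agree on the apexes. Consider a typed graph $Q$ whose type graph is contained in $\Sigma$, with at most $Mw_z$ vertices of each type $z$. Define $H(Q)$ from $J_r[Mw]$ by identifying the vertices of $Q$ of type $z$ with distinct twins of $z$ and adding the edges of $Q$.

\begin{lemma}\label{l:insert}
For all $M$ above a bound computable from $J_r$, $R_r$ and $w$, and all $Q$ as above,
\[
\pi_r(H(Q))=(r-2)!\,\Lambda^M\pi_2(Q).
\]
If this value is positive and is attained by a finite host, then $\pi_2(Q)$ is attained by a finite host.
\end{lemma}
\begin{proof}
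Lemma~\ref{l:rigid}(a) gives (F1) for $J_r$. By Lemma~\ref{l:rigid}(b), $R_r^+$ is contained in the loopless graph $R_r\cup\Sigma$.

Suppose that a homomorphism $J_r\to R_r\cup\Sigma$ sends $j\ge1$ apexes to a clique $C$ in $R\cup\Sigma$. Then $J$ is mapped into the $j$ unused apexes and the common neighbourhood of $C$ in $R\cup\Sigma$. Replacing these apexes by $C$, we map $J$ into the closed neighbourhood of one vertex of $R\cup\Sigma$. By Lemma~\ref{l:rigid}(b), this neighbourhood induces a star or a subgraph of $\Sigma$ with pendant vertices, contradicting $\chi(J)=16$.

By Lemma~\ref{l:rigid}(c), the homomorphisms $J_r\to R_r^+$ are therefore obtained from $\psi$ by permuting the apexes. No two of them differ in only one vertex. So (F2) holds, and every homomorphism $J_r[Mw]\to R_r^+$ is constant on the classes of twins. Lemma~\ref{l:force} and AM--GM now give
\[
\pi_r(J_r[Mw])\le(r-2)!\,\Lambda^M .
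\]

In any $r$-host $W$, first embed the vertices of $H(Q)$ outside $Q$. Since $Z$ is independent in $J$, the edges of $J_r[Mw]$ now merely confine the vertices of $Q$ of type $z$ to a set $A_z$. These sets lie in the common neighbourhood of an $(r-2)$-clique. So, almost surely, either one of them is null or their disjoint copies, with normalized measures, form a $2$-host. Hence
\[
t(H(Q),W)\le\pi_2(Q)\,t(J_r[Mw],W).
\]
This proves the upper bound. It also proves the last assertion, since the $2$-hosts that arise from a finite $W$ are finite.

For the lower bound, take $R_r$ with masses $x_\rho$. Replace the vertices of $Z$ by the scaled spaces of an optimal $2$-host for $Q$, keeping only those edges of that host that lie along $\Sigma$. By Lemma~\ref{l:rigid}(b) this is an $r$-host. The homomorphisms that follow $\psi$, up to a permutation of the apexes, have measure $(r-2)!\,\Lambda^M\pi_2(Q)$.
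\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:density} and~\ref{thm:blowup}]
Given a tile set, take $Q$ and $q$ from Theorem~\ref{thm:typed}, and let $\Sigma$ be the type graph of $Q$. Apply Lemma~\ref{l:insert} with all weights equal to $1$. The graph $H(Q)$ is connected, and $\pi_r(H(Q))\le(r-2)!\,\Lambda^Mq$, with equality exactly when the plane can be tiled. Theorem~\ref{thm:density} follows from Theorem~\ref{thm:berger}.

If the tile set does tile the plane, then no finite host attains $\pi_r(H(Q))$. The blow-ups of a fixed graph converge, along a subsequence, to a finite host. This proves Theorem~\ref{thm:blowup}.
\end{proof}

\section{Proof of Theorem~\ref{thm:good}}\label{sec:good}

Take $Q$ and $L$ from Theorem~\ref{thm:typed}. Let $\Sigma$ be the type graph of $Q$ together with a new triangle, which carries the gadgets $B(a,a)$; call their main type $z^*$. Construct $J$ and $R$ as in Section~\ref{sec:untyped}, and let $r=2$.

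We choose masses on $R$ whose entropy is just below four bits. Put $x_\ell=1/2$ and $x_{z^*}=1/64$. Give mass $1/128$ to $61$ further vertices, at most four of each colour. If $s+1$ vertices remain, give them the masses $2^{-8},2^{-9},\dots,2^{-7-s},2^{-7-s}$, which sum to $1/128$. The total mass is $1$, and
\[
-\sum_\rho x_\rho\log_2x_\rho=\frac{64+2\cdot6+61\cdot7+(9-2^{1-s})}{128}=4-2^{-s-6}.
\]
Each colour has mass at most $7/128<1/16$. We can therefore divide the mass of $\ell$ among the $\ell_i$ so that each colour class of $J$ has mass exactly $1/16$. Let $w$ be $2^{s+7}$ times these masses. Take $M>L$ large enough for Lemma~\ref{l:insert}, and put $h_0=2^{s+7}M$. Then $\Lambda^M=4^M16^{-h_0}$.

Let $H=H_1+\dots+H_K$ and $h=\nv(H)=Kh_0$, where
\[
H_1=H\bigl(Q+B(M-L/2,M-L/2)\bigr),\qquad H_2=\dots=H_K=H\bigl(B(M,M)\bigr).
\]
By \eqref{e:B} we have $\pi_2(B(a,a))=4^{-a}$, and one host is optimal for all $a$. So the construction in Lemma~\ref{l:insert} gives a single host that is optimal for all the $H_i$, and
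\begin{equation}\label{e:tie}
\pi_2(H)=16^{-h}2^L\pi_2(Q)\le\tau:=K^K16^{-h},
\end{equation}
with equality if and only if the plane can be tiled.

Each $H_i$ inherits a proper colouring from $J$, with classes of equal size. By Theorem~\ref{thm:GL} and \eqref{e:sees}, it has exactly $K$ proper $16$-colourings, and this remains true after deleting any one vertex. Thus $\chi(H)=16$ and, writing $(n)_a$ for the falling factorial,
\begin{equation}\label{e:partite}
\ii(H,K_{n_1,\dots,n_{16}})=K^K\prod_{i=1}^{16}(n_i)_{h/16}.
\end{equation}
In particular, $\ii(H,T_{16}(n))=(\tau+o(1))n^h$.

The next lemma follows the stability method of Simonovits~\cite{S68}, and uses three known facts.
\begin{itemize}
\item For a fixed graph $F_1$, one can delete $o(n^2)$ edges from an $n$-vertex $F_1$-free graph so that it receives no homomorphism from $F_1$~\cite{EFR86}.
\item An $n$-vertex $K_{17}$-free graph has at most $(n/16)^{16}$ copies of $K_{16}$~\cite{Z49}.
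\item If it has $(1-o(1))(n/16)^{16}$ copies, then it differs from $T_{16}(n)$ in $o(n^2)$ pairs~\cite{MQ20}.
\end{itemize}

\begin{lemma}\label{l:F1}
One can compute a $17$-chromatic graph $F_1$, all of whose edges are colour-critical, such that $H$ is $F_1$-Tur\'an-good.
\end{lemma}
\begin{proof}
As $\Gamma$ is connected and not bipartite, for some $l\ge1$ there is a walk of length exactly $l$ from $g_0$ to every vertex. Form $\Gamma'$ by attaching $30$ paths of length $l$ at $g_0$, with far ends $e_{a,i}$ for $a\in\{1,2\}$ and $i\in\{1,\dots,16\}\setminus\{a\}$. Let $E$ consist of $\Gamma'\times K_{16}$ and two \emph{terminals}, the $a$th of which is adjacent to all the vertices $(e_{a,i},i)$.

By Theorem~\ref{thm:GL}, the terminals get different colours in every proper $16$-colouring of $E$. On the other hand, for any $u,v\in V(J)$ of different colours, some homomorphism $E\to J$ sends the terminals to $u$ and $v$. To see this, permute the colours and fold the paths onto walks that lead to the neighbours given by \eqref{e:sees}.

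Let $F_0$ be obtained from $K_{17}$ by replacing each edge with a copy of $E$, attached at its terminals. It is not $16$-colourable. Let $F_1$ be a minimal subgraph of $F_0$ that is not $16$-colourable. Let $G$ be an $n$-vertex $F_1$-free graph maximizing $\ii(H,G)$, so that $\ii(H,G)\ge(\tau-o(1))n^h$.

\begin{claim}\label{c:stable}
There is a balanced partition $V_1,\dots,V_{16}$ of $V(G)$ such that all but $o(n^2)$ pairs from different parts are edges.
\end{claim}
\begin{claimproof}
Delete $o(n^2)$ edges to obtain a graph $G'$ with no homomorphism from $F_1$. Define $G^*$ on the same vertex set by joining $x$ and $y$ if some homomorphism $J\to G'$ sends two vertices of different colours to $x$ and $y$. A loop or a $K_{17}$ in $G^*$ would give a homomorphism $F_0\to G'$, so there is none.

Let $H^*=T_{16}(h_0)$, with the colour classes of $H_i$ as its parts. Every homomorphism $H_i\to G'$ is a homomorphism $H^*\to G^*$. Once one $K_{16}$ of $H^*$ is embedded in $G^*$, the sets available to the $16$ classes are disjoint. Hence, with uniform measures,
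\[
t(H_i,G')\le t(H^*,G^*)\le16^{16-h_0}\,t(K_{16},G^*)\le K16^{-h_0}.
\]
The product of the left sides over $i$ is at least $\tau-o(1)$, so all these inequalities are tight up to $o(1)$. Therefore $G^*$ differs in $o(n^2)$ pairs from a Tur\'an graph, with parts $V_1,\dots,V_{16}$ say. Moreover, all but $o(n^{h_0})$ of the maps that send the colour classes of $H_1$ to the respective parts are homomorphisms to $G'$. As $H_1$ has an edge between any two classes, the claim follows.
\end{claimproof}

Every vertex $x$ has $o(n)$ neighbours in some part $V_{i(x)}$. Otherwise, by Claim~\ref{c:stable}, its neighbourhood would contain a complete $16$-partite graph with parts of size $\nv(F_1)$, giving a copy of $F_1$. All but $o(n)$ vertices $x$ lie in $V_{i(x)}$, so there are $o(n^2)$ edges inside the parts.

Let $\alpha_j$ be the proportion of $V_j$ adjacent to $x$, and fix $v\in V(H)$. All but $o(n^{h-1})$ of the homomorphisms sending $v$ to $x$ induce one of the $K^K$ proper colourings of $H-v$. In each of these, the neighbours of $v$ use all colours but one. Only the colourings in which the missing colour is $i(x)$ contribute more than $o(n^{h-1})$. Summing over $v$, we see that the number of injective homomorphisms using $x$ is at most
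\[
\Bigl(\prod_{j\ne i(x)}\alpha_j+o(1)\Bigr)h\tau n^{h-1}.
\]

Now take $\nv(F_1)$ vertices of $V_1\setminus\{x\}$ that each miss $o(n)$ vertices outside $V_1$, and replace the neighbourhood of $x$ by their common neighbourhood in $G-x$. This creates no copy of $F_1$, since one of these vertices could take the place of $x$ in it. Afterwards, at least $(1-o(1))h\tau n^{h-1}$ injective homomorphisms use $x$. By the choice of $G$, we conclude that $\alpha_j=1-o(1)$ for all $j\ne i(x)$.

Move every $x$ to $V_{i(x)}$. Only $o(n)$ vertices move, so each vertex is now adjacent to all but $o(n)$ vertices of the other parts. An edge inside a part would extend greedily to a copy of $F_1$, because $F_1$ has a colour-critical edge. Hence $G$ is $16$-partite. The falling factorial is log-concave, so \eqref{e:partite} gives $\ii(H,G)\le\ii(H,T_{16}(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
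Let $F=F_1+K_3$. This graph is $17$-chromatic and has a colour-critical edge. By Theorem~\ref{thm:berger}, it suffices to show that $H$ is $F$-Tur\'an-good if and only if the plane cannot be tiled.

Suppose that there is no tiling, and let $G$ be $F$-free with $n$ large. If $G$ is $F_1$-free, then $\ii(H,G)\le\ii(H,T_{16}(n))$ by Lemma~\ref{l:F1}. Otherwise, deleting the vertices of one copy of $F_1$ makes $G$ triangle-free. Then $\ii(H,G)\le(\pi_2(H)+o(1))n^h$, which is less than $\ii(H,T_{16}(n))$ because \eqref{e:tie} is strict.

Suppose that there is a tiling, and let $n$ be a large multiple of $h$. Take the host used for \eqref{e:tie}, and sample $x_\rho n$ independent points from the part corresponding to each $\rho\in V(R)$. The sampled graph $G$ is almost surely triangle-free, and hence $F$-free. An injection $V(H)\to V(G)$ that follows $\psi$ is a homomorphism with probability $\tau/\prod_\rho x_\rho^{x_\rho h}$. So
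\[
\mathbb E\,\ii(H,G)\ge\tau n^h\prod_\rho\frac{(x_\rho n)_{x_\rho h}}{(x_\rho n)^{x_\rho h}}
=\tau n^h\Bigl(1-\frac{h(h-\nv(R))}{2n}+O(n^{-2})\Bigr).
\]
By \eqref{e:partite}, the same expansion holds for $\ii(H,T_{16}(n))$ with $16$ in place of $\nv(R)$. Since $\nv(R)>16$, the Tur\'an graph is not extremal for these $n$.
\end{proof}

\section{Further Questions}

The main question we leave open is the one for cliques.

\medskip\noindent\textbf{Question 6.1.} Is it decidable, given $H$ and $r$, whether $H$ is $K_{r+1}$-Tur\'an-good?
\medskip

By~\cite{MNNRW}, a positive answer would allow one to compute the least $r_0(H)$ from which $H$ is always $K_{r+1}$-Tur\'an-good. Our argument needs an exact tie between two constructions. When $\chi(H)\le r$, every $r$-clique of the competing host supports additional copies of $H$, and we do not know how to compensate for these exactly. The conjecture from~\cite{LM21} that $r_0(H)\le\nv(H)+1$ is also not addressed by our results.

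The same additional copies reward filling in the deep levels of $W_0$. This suggests that Theorem~\ref{thm:blowup} might fail for graphs of small chromatic number.

\medskip\noindent\textbf{Question 6.2.} If $\chi(H)\le r$, is $\pi_r(H)$ always attained by the blow-ups of some finite graph?

\end{document}
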